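\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{theorem}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Lower bounds on the Erd\H{o}s--Rogers function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Erd\H{o}s--Rogers function satisfies
$$f_{s,t}(n) = \Omega\big( n^{s/(2t - 2s/3)} \big)$$
whenever $s$ is large and $t \ge 2s$. This roughly halves the gap between the lower bound of Sudakov from 2005 and the recent upper bound $n^{s/(2t-s)+o(1)}$ of Brada\v{c}, Janzer and Sarkar. The same method improves the limiting value of the exponent in the lower bound for every fixed ratio $t/s > 1$. We also raise the exponent in the lower bound for the $3$-uniform Erd\H{o}s--Rogers problem from $1/3$ to $1/2$.
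\end{abstract}

\maketitle

\section{Introduction}

To bound the off-diagonal Ramsey number $R(t,k)$ is to ask how large an independent set one can guarantee in a $K_t$-free graph with $n$ vertices. In 1962, Erd\H{o}s and Rogers~\cite{ER} asked the same question with `independent' weakened to `$K_s$-free'. For $2 \le s < t$, let $f_{s,t}(n)$ be the largest $m$ such that every $K_t$-free graph on $n$ vertices has $m$ vertices that span no copy of $K_s$.

Two boundary cases are now well understood. Brada\v{c}~\cite{Br} proved that $f_{2,t}(n) = n^{1/(t-1)+o(1)}$, and Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} proved that
$$f_{s,s+1}(n) = \Theta\big( \sqrt{n \log n} \, \big),$$
with the lower bound coming from a theorem of Joret, Micek, Reed and Smid~\cite{JMRS}. For all other pairs even the exponent of $n$ is unknown. The upper bounds have advanced rapidly, through the work of Gowers and Janzer~\cite{GJ}, Janzer and Sudakov~\cite{JS}, and most recently Brada\v{c}, Janzer and Sarkar~\cite{BJS}, who showed that
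\begin{equation}\label{eq:BJS}
f_{s,t}(n) \le n^{s/(2t-s)+o(1)}
\end{equation}
for all $2 \le s < t$.

The lower bounds have moved much less. Improving on Bollob\'as and Hind~\cite{BH} and Krivelevich~\cite{Kr}, Sudakov~\cite{Su1,Su2} proved in 2005 that $f_{s,t}(n) = \Omega(n^{a_t})$, where $a_t = 1$ for $t \le s$, and
\begin{equation}\label{eq:recursion}
\frac{1}{a_t} = 1 + \frac{1}{s-1} \sum_{i=1}^{s-1} \frac{1}{a_{t-i}}
\end{equation}
for $t > s$, except that at $t = s+2$ dependent random choice gives the better value $a_{s+2} = (3s-4)/(6s-6)$. For large $s$, this recursion yields
\begin{equation}\label{eq:Sudakov}
\frac{1}{a_t} = 1 + e^{t/s - 1} + o(1) \quad \text{if } s < t \le 2s, \qquad \text{and} \qquad a_t = \frac{s}{2t - \beta s} \quad \text{if } t \ge 2s.
\end{equation}
Here $\beta = \beta(s,t)$ is less than $2/5$, and tends to $1/3$ as $s$ and $t/s$ tend to infinity.

The first polynomial improvement was made in~\cite[Appendix~A]{BJS}, for $s \ge 4$ and $t \ge s+3$, by refining Sudakov's argument when $t = s+3$ and inserting the result into~\eqref{eq:recursion}. A change at boundedly many values of $t - s$ alters $1/a_t$ by only $O(1/s)$, and so leaves~\eqref{eq:Sudakov} intact. Our main theorem improves both estimates in~\eqref{eq:Sudakov}. We state the range $t \ge 2s$ first.

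\begin{theorem}\label{thm:main}
There exists $s_0$ such that, for every $s \ge s_0$ and $t \ge 2s$,
$$f_{s,t}(n) = \Omega\big( n^{s/(2t - 2s/3)} \big)$$
as $n \to \infty$.
\end{theorem}

Together with~\eqref{eq:BJS}, this determines $\log f_{s,t}(n)$ to within a factor of $10/9 + o(1)$ throughout this range. It also bears on a question of Erd\H{o}s (see~\cite{BJS}), who asked whether $f_{s+1,t}(n)/f_{s,t}(n) \to \infty$ whenever $t > s+1$. For large $s$, the bounds~\eqref{eq:BJS} and~\eqref{eq:Sudakov} give a positive answer when $t \ge (1/3+o(1)) s^2$, and Theorem~\ref{thm:main} extends this to all $t > s(s+1)/6$.

Our results fall short of determining the exponent of $f_{s,t}(n)$ for any new pair $(s,t)$. In particular, we do not improve the bounds $n^{5/12+o(1)} \le f_{3,5}(n) \le n^{3/7+o(1)}$ of~\cite{Su1,JS}, and we claim no improvement on~\cite{BJS} when $t - s$ is small.

\subsection{The range $t \le 2s$}

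We will deduce Theorem~\ref{thm:main} from our analysis of the case $t \le 2s$. There the bound involves the function $\psi \colon [0,\infty) \to [1,\infty)$ defined by
\begin{equation}\label{def:psi}
\frac{1}{\psi(h)} = \int_0^\infty \frac{e^{-y}}{1 + hy} \, dy.
\end{equation}

\begin{theorem}\label{thm:small}
Let $s \ge 3$ and $1 \le k \le s$. If\/ $0 < h \le 7/3$ satisfies
\begin{equation}\label{eq:condition}
(s-2) h > s - k - 1 + k \psi(h),
\end{equation}
then $f_{s,s+k}(n) = \Omega\big( n^{1/(1+h)} \big)$.
\end{theorem}

Thus, if $s \to \infty$ and $t/s \to \theta \in (1,2]$, then the exponent is at least $1/(1+h) - o(1)$, where $h = 1 + (\theta - 1)(\psi(h) - 1)$. For $\theta = 2$ this gives $0.303\ldots$, compared with $0.268\ldots$ from~\eqref{eq:Sudakov} and the upper bound $1/3$ from~\eqref{eq:BJS}. When $k \to \infty$ and $k = o(s)$, the exponent is at least
$$\frac{1}{2} - \big( c + o(1) \big) \frac{k}{s}, \qquad \text{where} \qquad c = \frac{\psi(1) - 1}{4} = 0.1692\ldots,$$
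whereas~\eqref{eq:recursion} gives $c = 1/4$.

The proof builds on Sudakov's. His recursion counts the copies of $K_s$ one vertex at a time, and bounds the number of choices at each step by the largest possible size of the relevant common neighbourhood. We show that these sizes cannot all be attained along the same clique. To do so, we apply dependent random choice (see the survey~\cite{FS}) at every level of the nested sequence of neighbourhoods. At a level where the graph is $K_{s+j}$-free, we use it to destroy the copies of $K_j$. Sudakov's argument for $t = s+2$ is the case $j = 2$, and the refinement in~\cite[Appendix~A]{BJS} is the closest earlier work. The gain comes from letting the levels help one another: sparseness at the lower levels means that there are fewer copies of $K_j$ to destroy, which in turn forces sparseness at level $j$. The function $\psi$ solves the resulting differential equation.

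\subsection{The Erd\H{o}s--Rogers function for hypergraphs}

Let $f^{(3)}_{s,t}(n)$ denote the analogous function for $3$-uniform hypergraphs. Dudek and Mubayi~\cite{DM} showed that $f^{(3)}_{s,s+1}(n) = O(\log n)$. Conlon, Fox and Sudakov~\cite{CFS} proved a lower bound of the form $(\log n)^{1/3+o(1)}$, and asked for the correct exponent (see also~\cite{DHLW}). We record the following improvement.

\begin{theorem}\label{thm:hyper}
For every $s \ge 3$, we have
$$f^{(3)}_{s,s+1}(n) = \Omega\bigg( \sqrt{\frac{\log n}{\log\log n}} \, \bigg).$$
\end{theorem}

This follows quickly from a known bound on the Ramsey number of a star against a clique (see Fox and He~\cite{FH}), but we have not seen the consequence noted.

In Section~\ref{sec:lemmas} we state two lemmas and deduce Theorem~\ref{thm:small} from them. We prove the lemmas in Sections~\ref{sec:drc} and~\ref{sec:sequence}, Theorem~\ref{thm:main} in Section~\ref{sec:large}, and Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}.

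\section{Two lemmas that imply Theorem~\ref{thm:small}}\label{sec:lemmas}

Fix $s \ge 3$, and let $m$ be a large integer. Implicit constants never depend on $m$ or on the graph under consideration. We write $\kappa_b(G)$ for the number of copies of $K_b$ in $G$.

\begin{definition}
A graph is \emph{$(j,m)$-good} if it is $K_{s+j}$-free and every set of $m$ of its vertices spans a copy of $K_s$.
\end{definition}

To bound $f_{s,s+k}(n)$ from below, we need to bound the number of vertices of a $(k,m)$-good graph from above. Induced subgraphs of a $(j,m)$-good graph are $(j,m)$-good, and if $j \ge 1$ then the neighbourhood of each vertex induces a $(j-1,m)$-good graph. Moreover,
\begin{equation}\label{eq:codegree}
\text{each copy of $K_j$ in a $(j,m)$-good graph has fewer than $m$ common neighbours,}
\end{equation}
because these neighbours span no $K_s$. In the other direction, good graphs contain many cliques, by a standard averaging argument.

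\begin{observation}\label{obs:super}
Let $1 \le b \le s$. If $G$ is a $(j,m)$-good graph with $u \ge 2m$ vertices, then
$$\kappa_b(G) \ge m \Big( \frac{u}{2m} \Big)^b.$$
\end{observation}

\begin{proof}
Each set of $2m$ vertices spans at least $m$ copies of $K_b$. Indeed, otherwise we could delete a vertex from each copy, and be left with $m$ vertices that span no $K_b$, and hence no $K_s$. Summing over all such sets gives
$$\kappa_b(G) \ge m \binom{u}{2m} \binom{u-b}{2m-b}^{-1} = m \prod_{i=0}^{b-1} \frac{u-i}{2m-i} \ge m \Big( \frac{u}{2m} \Big)^b,$$
as claimed.
\end{proof}

We will show that the nested neighbourhoods of a clique can be taken to have sizes $O(m^{1+h_k}), O(m^{1+h_{k-1}}), \ldots, O(m^{1+h_1})$, for any sequence of the following kind.

\begin{definition}\label{def:admissible}
A sequence $0 < h_1 \le \cdots \le h_k$ is \emph{admissible} if, for each $2 \le j \le k$, there is an integer $J \ge 2$ such that
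\begin{equation}\label{eq:admissible}
J x \le h_j \qquad \text{and} \qquad \sum_{i=1}^j (1 + h_i) \le 1 + J h_j + j (h_j - J x),
\end{equation}
where $x = h_j - h_{j-1}$.
\end{definition}

The first lemma contains all of the combinatorics.

\begin{lemma}\label{lem:count}
Let $(h_1,\ldots,h_k)$ be admissible, where $k \le s$. There exists $C > 0$ such that the following holds for all $1 \le b \le j \le k$ and $A \ge 1$. If $G$ is a $(j,m)$-good graph with at most $A m^{1+h_j}$ vertices, then
$$\kappa_b(G) \le C A^b \prod_{i=j-b+1}^{j} m^{1+h_i}.$$
\end{lemma}

The second lemma supplies an admissible sequence that decreases quickly from a given value of $h_k$. For $j \ge 1$ and $h \ge 0$, set
$$F_j(h) = j \psi(h) + 2h.$$

\begin{lemma}\label{lem:sequence}
For every $k \ge 1$ and $0 < h \le 7/3$, there is an admissible sequence $(h_1,\ldots,h_k)$ with $h_k = h$ such that
\begin{equation}\label{eq:telescope}
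\sum_{i=1}^k (1 + h_i) \le F_k(h) \qquad \text{and} \qquad \sum_{i=j+1}^k (1 + h_i) \le F_k(h) - F_j(h_j)
\end{equation}
for each $1 \le j \le k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}, assuming Lemmas~\ref{lem:count} and~\ref{lem:sequence}]
It suffices to show that, if $m$ is large, then
\begin{equation}\label{eq:small:aim}
\text{every $(k,m)$-good graph has fewer than $m^{1+h}$ vertices.}
\end{equation}
If this fails, then there is a $(k,m)$-good graph $G$ with exactly $\lceil m^{1+h} \rceil$ vertices. The two lemmas give $\kappa_k(G) = O(m^{F_k(h)})$. By~\eqref{eq:codegree}, each copy of $K_k$ lies in at most $m^{s-k}$ copies of $K_s$. Hence, by Observation~\ref{obs:super},
$$2^{-s} m^{1 + sh} \le \kappa_s(G) = O\big( m^{F_k(h) + s - k} \big).$$
But~\eqref{eq:condition} says precisely that $1 + sh > F_k(h) + s - k$, so this is impossible for large $m$.
\end{proof}

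\section{Good graphs are sparse}\label{sec:drc}

In this section we prove Lemma~\ref{lem:count}. We will bound the \emph{degeneracy} of $G$, which is the largest minimum degree of an induced subgraph of $G$. Recall that the vertices of a graph of degeneracy $d$ can be ordered so that each has at most $d$ later neighbours.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use induction on $j$. The bound is trivial when $b = 1$, and this includes the case $j = 1$. So let $2 \le j \le k$, and let $G$ be a $(j,m)$-good graph with at most $N = A m^{1+h_j}$ vertices. Let $d$ be the degeneracy of $G$, and set
$$\lambda = \max\big\{ 1, \, d / m^{1+h_{j-1}} \big\}.$$
Order the vertices so that each has at most $d$ later neighbours. The later neighbours of a vertex induce a $(j-1,m)$-good graph with at most $\lambda m^{1+h_{j-1}}$ vertices. Counting cliques according to their first vertex, and using the induction hypothesis, we obtain
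\begin{equation}\label{eq:by:first:vertex}
\kappa_b(G) = O\bigg( A \lambda^{b-1} \prod_{i=j-b+1}^{j} m^{1+h_i} \bigg)
\end{equation}
for each $2 \le b \le j$. The lemma is therefore a consequence of the following claim.

\begin{claim}
$\lambda = O(A)$.
\end{claim}

\begin{proof}[Proof of claim]
We may assume that $\lambda > 1$. Write $h = h_j$ and $x = h_j - h_{j-1}$, so that $d = \lambda m^{1+h-x}$, and let $J$ be as in Definition~\ref{def:admissible}. Let $G'$ be an induced subgraph of $G$ with minimum degree $d$, and let $N' \le N$ be its number of vertices.

Choose $J$ vertices of $G'$ independently and uniformly at random, and let $U$ be their common neighbourhood in $G'$. A clique lies in $U$ exactly when all $J$ chosen vertices are among its common neighbours. Hence, by the minimum degree condition and~\eqref{eq:codegree},
\begin{equation}\label{eq:drc}
\Ex\big[ |U| \big] \ge N' \Big( \frac{d}{N'} \Big)^J \qquad \text{and} \qquad \Ex\big[ \kappa_j(G[U]) \big] \le \kappa_j(G) \Big( \frac{m}{N'} \Big)^J.
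\end{equation}
Since $j \le s$, Observation~\ref{obs:super} shows that $\kappa_j(G[U]) \ge m \big( (|U|/2m)^j - 1 \big)$, whatever the size of $U$. By convexity and~\eqref{eq:drc}, it follows that
\begin{equation}\label{eq:drc:main}
m \big( \mu^j - 1 \big) \le \kappa_j(G) \Big( \frac{m}{N'} \Big)^J, \qquad \text{where} \qquad \mu = \frac{N'}{2m} \Big( \frac{d}{N'} \Big)^J.
\end{equation}

Suppose first that $\mu \le 2$. Then $d^J \le 4m N^{J-1}$, and so
$$d \le 4A m^{1+h-h/J} \le 4A m^{1+h-x},$$
since $Jx \le h$. Thus $\lambda \le 4A$ in this case.

Suppose now that $\mu > 2$. The left-hand side of~\eqref{eq:drc:main} is then at least $m \mu^j / 2$, and rearranging gives
$$d^{jJ} \le 2^{j+1} m^{j+J-1} (N')^{jJ-j-J} \kappa_j(G).$$
As $j,J \ge 2$, the exponent of $N'$ is non-negative, so we may replace $N'$ by $N = A m^{1+h}$. Substituting $d = \lambda m^{1+h-x}$, and applying~\eqref{eq:by:first:vertex} with $b = j$, we find that
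$$\lambda^{jJ-j+1} = O\big( A^{jJ-j-J+1} m^{E} \big),$$
where
\begin{align*}
E & = (j + J - 1) + (1+h)(jJ - j - J) + \sum_{i=1}^j (1+h_i) - jJ(1+h-x) \\
& = \sum_{i=1}^j (1+h_i) - 1 - Jh - j(h - Jx).
\end{align*}
By~\eqref{eq:admissible} we have $E \le 0$, and hence $\lambda = O(A)$.
\end{proof}

Inserting the claim into~\eqref{eq:by:first:vertex} completes the induction step.
\end{proof}

\section{An admissible sequence}\label{sec:sequence}

We next prove Lemma~\ref{lem:sequence}. We begin with the properties of $\psi$ that we need.

\begin{lemma}\label{lem:psi}
The function $\psi$ is strictly increasing and concave, and $\psi(0) = 1$. For $h > 0$,
\begin{equation}\label{eq:ode}
\frac{h^2 \psi'(h)}{\psi(h)} = 1 + h - \psi(h).
\end{equation}
Moreover,
\begin{equation}\label{eq:values}
\psi(1) = 1.6768\ldots \qquad \text{and} \qquad \psi(7/3) = 2.3143\ldots,
\end{equation}
and if\/ $0 < h \le 7/3$, then
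\begin{equation}\label{eq:psi:bounds}
\psi(h) \le 1 + h \qquad \text{and} \qquad \psi(h) \ge 2h \psi'(h).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be an exponential random variable with mean $1$, and set $Z = (1+hY)^{-1}$ and $g = 1/\psi$. Then
$$g = \Ex[Z], \qquad g' = - \Ex[Y Z^2] \qquad \text{and} \qquad g'' = 2 \, \Ex[Y^2 Z^3].$$
Thus $\psi(0) = 1$ and $\psi' > 0$. By Cauchy--Schwarz, $2 (g')^2 \le g g''$, and so
$$\psi'' = \frac{2(g')^2 - g g''}{g^3} \le 0.$$

Integration by parts gives $g = 1 - h \, \Ex[Z^2]$. Since $hYZ^2 = Z - Z^2$, it follows that
$$- h^2 g' = h g - h \, \Ex[Z^2] = (1+h) g - 1.$$
Dividing by $g$, we obtain~\eqref{eq:ode}.

The values~\eqref{eq:values} can be read off from the classical expansion of the exponential integral. With $z = 1/h$, and $\gamma$ denoting Euler's constant, this gives
$$g(h) = z e^z \bigg( - \gamma - \log z + \sum_{r \ge 1} \frac{(-1)^{r+1} z^r}{r \cdot r!} \bigg),$$
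and hence $g(1) = 0.59634\ldots$ and $g(7/3) = 0.43208\ldots$.

The first inequality in~\eqref{eq:psi:bounds} follows from~\eqref{eq:ode}, since $\psi' > 0$. For the second, note that $\psi(h) \ge 1 + h/2$ holds at $h = 0$ and at $h = 7/3$, and therefore on the whole interval between them, by concavity. By~\eqref{eq:ode}, this implies that $h \psi'(h)/\psi(h) \le 1/2$.
\end{proof}

Each step of our sequence is chosen so that $F_j(h_j)$ decreases by at least $1 + h_j$.

\begin{proof}[Proof of Lemma~\ref{lem:sequence}]
Set $h_k = h$, and for $j = k, k-1, \ldots, 2$ define $h_{j-1} = h_j - x_j$, where
\begin{equation}\label{def:xj}
x_j = \frac{h_j^2}{(j-1) \psi(h_j) + 2 \psi(h_j)/\psi'(h_j)}.
\end{equation}
By~\eqref{eq:psi:bounds} we have $0 < x_j \le h_j/4$, so every term of the sequence lies in $(0,7/3]$.

Since $F_{j-1}' = (j-1)\psi' + 2$, it follows from~\eqref{def:xj} and~\eqref{eq:ode} that
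$$x_j F_{j-1}'(h_j) = \frac{h_j^2 \psi'(h_j)}{\psi(h_j)} = 1 + h_j - \psi(h_j).$$
As $F_{j-1}$ is concave, we deduce that
\begin{equation}\label{eq:one:step}
F_{j-1}(h_{j-1}) \le F_{j-1}(h_j) - x_j F_{j-1}'(h_j) = F_j(h_j) - (1 + h_j).
\end{equation}
Summing~\eqref{eq:one:step} gives the second inequality in~\eqref{eq:telescope}. Since $F_1(h_1) \ge 1 + h_1$, it also gives
\begin{equation}\label{eq:sum:bound}
\sum_{i=1}^j (1 + h_i) \le F_j(h_j)
\end{equation}
for every $1 \le j \le k$, and the case $j = k$ is the first inequality in~\eqref{eq:telescope}.

To check admissibility, fix $2 \le j \le k$ and set $J = \lfloor h_j/x_j \rfloor$. Then $J \ge 4$ and $J x_j \le h_j$. Moreover, by~\eqref{def:xj} and~\eqref{eq:psi:bounds},
$$1 + J h_j \ge 1 - h_j + \frac{h_j^2}{x_j} \ge 1 + 3 h_j + (j-1) \psi(h_j) \ge j \psi(h_j) + 2 h_j = F_j(h_j).$$
Together with~\eqref{eq:sum:bound}, this proves~\eqref{eq:admissible}.
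\end{proof}

This completes the proof of Theorem~\ref{thm:small}.

\section{The range $t \ge 2s$}\label{sec:large}

In this section we prove Theorem~\ref{thm:main}. For $j \ge 1$, set
$$\ell_j = \frac{2j}{s} + \frac{1}{3}.$$
Our aim is to show that a $(k,m)$-good graph with $k \ge s$ has $O(m^{1+\ell_k})$ vertices. We will use Sudakov's recursion for $k > s$, but start it from the clique counts given by Lemma~\ref{lem:count}.

By~\eqref{eq:values} we have $\psi(7/3) < 7/3$, so we may fix an absolute constant $0 < h < 7/3$ with $\psi(h) < h$. If $s$ is large, then~\eqref{eq:condition} holds with $k = s$. Let $(h_1,\ldots,h_s)$ be the sequence given by Lemma~\ref{lem:sequence} for this value of $h$. The following lemma says that, read from the top, it lies below $(\ell_j)$ on average.

\begin{lemma}\label{lem:partial}
If $s$ is sufficiently large, then for every $1 \le j \le s$ we have
$$\sum_{i=j}^s h_i \le \sum_{i=j}^s \ell_i.$$
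\end{lemma}

\begin{proof}
Write $S_j = \sum_{i=j}^s (h_i - \ell_i)$, and suppose that $j$ is the largest index with $S_j > 0$. Then $h_j > \ell_j$, and so $F_j(h_j) \ge j \psi(\ell_j)$. Set $L = j/s$, and note that
$$\sum_{i=j+1}^s (1 + \ell_i) \ge s \int_L^1 \Big( \frac{4}{3} + 2u \Big) \, du = s \Big( \frac{7}{3} - \frac{4L}{3} - L^2 \Big).$$
We also have $h_j - \ell_j \le 2$ and $F_s(h) \le s \psi(h) + 5$. By~\eqref{eq:telescope}, it follows that
\begin{equation}\label{eq:Sj}
S_j \le 2 + F_s(h) - F_j(h_j) - \sum_{i=j+1}^s (1 + \ell_i) \le 7 + s \Big( \psi(h) - \frac{7}{3} + L \cdot D(L) \Big),
\end{equation}
where $D(L) = L + 4/3 - \psi(2L + 1/3)$.

We claim that $L \cdot D(L) \le D(1)$ for all $0 \le L \le 1$. The function $D$ is convex, and~\eqref{eq:values} gives $D(1/3) < 0$ and $D(1) > 0.018$. This proves the claim when $L \ge 1/3$. When $L \le 1/3$, we use the bound $\psi(y) \ge 1 + 2y/3$, which holds for $0 \le y \le 1$ by~\eqref{eq:values} and concavity. It implies that
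$$L \cdot D(L) \le L \Big( \frac{1}{9} - \frac{L}{3} \Big) \le \frac{1}{108} < D(1),$$
as claimed.

Since $D(1) = 7/3 - \psi(7/3)$, we deduce from~\eqref{eq:Sj} that
$$S_j \le 7 - s \big( \psi(7/3) - \psi(h) \big).$$
This is negative for large $s$, because $h < 7/3$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $k \ge s$ that every $(k,m)$-good graph $G$ satisfies
\begin{equation}\label{eq:induction}
\kappa_b(G) = O\bigg( \prod_{i=k-b+1}^{k} m^{1+\ell_i} \bigg)
\end{equation}
for each $1 \le b \le s$. If $k = s$, then $G$ has fewer than $m^{1+h}$ vertices, by~\eqref{eq:small:aim}, and so~\eqref{eq:induction} follows from Lemmas~\ref{lem:count} and~\ref{lem:partial}.

Now let $k > s$, and let $N$ be the number of vertices of $G$. Every neighbourhood induces a $(k-1,m)$-good graph, so by the induction hypothesis
\begin{equation}\label{eq:induction:step}
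\kappa_b(G) = O\bigg( N \prod_{i=k-b+1}^{k-1} m^{1+\ell_i} \bigg)
\end{equation}
for each $1 \le b \le s$. It therefore remains to show that $N = O(m^{1+\ell_k})$, and to do so we may assume that $N \ge 2m$. Observe that
$$\sum_{i=1}^{s-1} \big( 1 + \ell_{k-i} \big) = \sum_{i=1}^{s-1} \Big( 1 + \ell_k - \frac{2i}{s} \Big) = (s-1) \ell_k.$$
Hence, by Observation~\ref{obs:super} and the case $b = s$ of~\eqref{eq:induction:step},
$$m \Big( \frac{N}{2m} \Big)^s \le \kappa_s(G) = O\big( N m^{(s-1)\ell_k} \big).$$
This gives $N = O(m^{1+\ell_k})$, and completes the induction.

Finally, take $k = t - s$, so that $1 + \ell_k = (2t - 2s/3)/s$. We have shown that a $K_t$-free graph with no $K_s$-free set of size $m$ has $O\big( m^{(2t-2s/3)/s} \big)$ vertices, and the theorem follows.
\end{proof}

\section{Hypergraphs with no large $K_s$-free subsets}\label{sec:hyper}

The proof of Theorem~\ref{thm:hyper} is independent of the rest of the paper. The point is that, in a $K_{s+1}^{(3)}$-free hypergraph, a clique in the link of a vertex is a $K_s^{(3)}$-free set. It is therefore enough to find either such a clique or an independent set. The bound in the next lemma is known (see~\cite{FH}), and we include the proof, a variant of the Erd\H{o}s--Rado argument, for completeness.

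\begin{lemma}\label{lem:star}
Let $m \ge 2$, and let $\cH$ be a $3$-uniform hypergraph with at least $(2m)^{m^2}$ vertices. Then either $\cH$ has an independent set of size $m$, or there is a vertex $a$ and a set $B$ of $m$ other vertices such that $abb' \in \cH$ for all distinct $b,b' \in B$.
\end{lemma}

\begin{proof}
We build disjoint sets $I$ and $B_a$ (for $a \in I$), starting with $I = \emptyset$, and maintain a set $V$ of candidates, which initially contains every vertex. We stop when $I$ or some $B_a$ has size $m$.

At each step, remove any vertex $v$ from $V$. Colour each remaining $w \in V$ by some $a \in I$ with $avw \in \cH$, or by $0$ if there is no such $a$, and replace $V$ by a largest colour class. If its colour is $0$, then add $v$ to $I$ and set $B_v = \emptyset$. If its colour is $a$, then add $v$ to $B_a$.

There are at most $m$ colours, so each step shrinks $V$ by a factor of at most $2m$, provided that $|V| \ge 2$. The process stops after at most $m(m-1) + 1 \le m^2$ steps, so we do not run out of candidates. Every vertex chosen after $v$ lies in the colour class that was selected for $v$. Hence $I$ is independent, and $abb' \in \cH$ for all distinct $b,b' \in B_a$.
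\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $\cH$ be a $K_{s+1}^{(3)}$-free hypergraph on $n$ vertices, and apply Lemma~\ref{lem:star} with $m = \Omega\big( \sqrt{\log n / \log\log n} \, \big)$. An independent set contains no $K_s^{(3)}$. Neither does the set $B$, since any copy in $B$ would form a $K_{s+1}^{(3)}$ together with $a$.
\end{proof}

\subsection{The remaining gap}

Let us return to graphs. Lemma~\ref{lem:count} can be applied to any admissible sequence, and when $k$ is small it is better to choose the sequence by hand than to use Lemma~\ref{lem:sequence}. For example, take $k = J = 2$ and $h_1 = (1 + h_2)/3$, with $h_2$ slightly larger than $(3s-2)/(3s-4)$. The proof of Theorem~\ref{thm:small} then returns Sudakov's exponent $(3s-4)/(6s-6)$ for $t = s+2$.

The construction behind~\eqref{eq:BJS} corresponds to the linear sequence $h_j = 2j/s$, in which each further vertex of a clique shrinks its common neighbourhood by the same factor, as in a random graph. Our sequences are not linear, because we cannot rule out graphs in which the last few vertices of a clique shrink the common neighbourhood by much more than the first few. We do not know whether such graphs exist. It would be very interesting to decide whether the term $2s/3$ in Theorem~\ref{thm:main} can be replaced by $(1 - o(1))s$, even as $t/s \to \infty$.

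\end{document}
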